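\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Connected perimeter: a short proof]{A short proof of the representation
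formulas for the connected perimeter of planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dayrens, Masnou, Novaga and Pozzetta expressed the relaxations of the perimeter
among connected and among simply connected planar sets in terms of Steiner
lengths. We give a short proof of both formulas under the original hypotheses.
The lower and the upper bounds rest on a single elementary lemma, which turns a
cover of a connected set into a finite network of segments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connectedness is a natural constraint in shape optimization, but it does not
survive $L^1$ convergence: two discs joined by an ever thinner corridor converge
to two separate discs. In the plane the corridor leaves a trace in the energy,
because its two sides add twice its length to the perimeter. Dayrens, Masnou,
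Novaga and Pozzetta~\cite{DMNP} turned this observation into an exact formula,
which also describes the limit of the phase-field model of~\cite{DNWW}. The aim
of this note is to prove their result by a shorter route.

For sets of finite perimeter, the counterparts of connected and simply connected
sets are the \emph{indecomposable} and the \emph{simple} sets of~\cite{ACMM}; see
Subsection~\ref{sub:conn}. The \emph{connected perimeter} and the \emph{simply
connected perimeter} of a measurable set $E\subset\R^2$ are
\begin{align*}
\overline{P_C}(E)&=\inf\Big\{\liminf_n P(E_n)\ :\ E_n\text{ indecomposable},\
|E_n\Delta E|\to0\Big\},\\
\overline{P_S}(E)&=\inf\Big\{\liminf_n P(E_n)\ :\ E_n\text{ simple},\
|E_n\Delta E|\to0\Big\}.
\end{align*}
Both are lower semicontinuous in $L^1$, by a diagonal argument. Let $St(E)$ be
the least length needed to connect the closure of the set of density points of
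$E$, and let $St_c(E)$ be the same quantity for the complement of $E$
(Definition~\ref{def:steiner}).

\begin{thm}[{\cite[Theorem 4.1]{DMNP}}]\label{thm:main}
Let $E\subset\R^2$ be an essentially bounded set of finite perimeter such that
$\pa E=\pa^*E$ mod $\cH^1$. Then
\[
\overline{P_C}(E)=P(E)+2St(E),\qquad
\overline{P_S}(E)=P(E)+2St(E)+2St_c(E).
\]
\end{thm}

The proof in~\cite{DMNP}, the only earlier one we know of, obtains the lower
bounds by passing to the limit in the boundary curves of $E_n$, which may be
infinitely many, and estimating the multiplicity of the limit curves. For the
upper bounds it approximates $E$ by smooth sets through~\cite{Sc15}, keeping
track of both Steiner lengths, and then performs a surgery based on the
regularity of Steiner trees. A related relaxation, for the Hausdorff convergence
of continua, was studied by Cerf~\cite{Ce02} and by Henrot and
Zucco~\cite{HeZu}.

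Our proof has three ingredients.
\begin{itemize}
\item A connected set that meets $k$ given sets can be traded for finitely many
segments linking them, of total length at most its $\cH^1_\de$-measure outside
those sets plus $4k\de$ (Lemma~\ref{lem:link}).
\item A set of small area can be cut along a fine grid at almost no cost, and
each piece has diameter at most half its perimeter. So its $\cH^1_\de$-measure is
at most about half its perimeter (Lemma~\ref{lem:thin}). This gives the factor
$2$ in the lower bounds.
\item The set of points of odd index of any closed Lipschitz curve has simply
connected perimeter at most the length of the curve (Lemma~\ref{lem:uncross}).
\end{itemize}
We need no multiplicities, no smooth approximation and no regularity theory for
Steiner trees. Besides textbook facts, we import only the structure theory
of~\cite{ACMM} and Go\l\k{a}b's theorem.

These ingredients have antecedents. Lemma~\ref{lem:link} is a quantitative form
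of the comparison between Steiner trees and linear measure that goes back to
Menger and Choquet; see Swanepoel~\cite{Sw19}, who also counts degrees in trees.
Lemma~\ref{lem:thin} is a planar relative of Gustin's boxing
inequality~\cite{Gu60}. Doubling the edges of a tree, and removing a crossing by
reversing a loop~\cite{Cr58}, are classical devices for the travelling salesman
problem. Discarding small components and joining the others by thin tubes is done
in~\cite{DMNP,DNWW}.

Section~\ref{sec:prelim} collects the preliminaries and proves the linking lemma.
Section~\ref{sec:rep} proves Theorem~\ref{thm:main}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
For $F\subset\R^2$, measurable where needed, we write:
\begin{itemize}
\item $|F|$ for its Lebesgue measure, and $\cN_r(F)=\{x: d(x,F)<r\}$;
\item $F^t$ for the set of points at which $F$ has density $t$, and
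$\pa^*F=\R^2\sm(F^0\cup F^1)$;
\item $\cH^1_\de(F)$ for the infimum of $\sum_j\diam V_j$ over the countable
covers of $F$ by sets $V_j$ of diameter at most $\de$. This is an outer measure,
and $\cH^1_\de\le\cH^1$.
\end{itemize}
The length of a closed curve $\ga$ is $L(\ga)$, its winding number about $x$ is
$\Ind_\ga(x)$, and $\inte(J)$ is the bounded open set enclosed by a Jordan curve
$J$.

We use the basic theory of sets of finite perimeter~\cite{AFP}. If $F$ is such a
set, its perimeter in an open set $U$ is $P(F;U)=\cH^1(\pa^*F\cap U)$, and $F$
has density $1/2$ at $\cH^1$-almost every point of $\pa^*F$. Conversely, a
measurable set with $\cH^1(\pa^*F)<\infty$ has finite
perimeter~\cite[4.5.11]{Fe69}.

\subsection{Connectedness for sets of finite perimeter}\label{sub:conn}

A set $F$ of finite perimeter is \emph{indecomposable} if it has no partition
into two sets $F',F''$ of positive measure with $P(F)=P(F')+P(F'')$. It is
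\emph{simple} if, in addition, its complement has no M-connected component of
finite measure, in the sense of the next statement.

\begin{thm}[\cite{ACMM}]\label{thm:acmm}
Let $F\subset\R^2$ have finite perimeter and positive measure. In what follows,
inclusions and partitions are understood up to Lebesgue-negligible sets.
\begin{enumerate}
\item[i)] $F$ has a countable partition into indecomposable sets $Y_i$ of
positive measure, its \emph{M-connected components}, such that
\[
P(F)=\sum_iP(Y_i),\qquad F^1=\bigcup_iY_i^1\ \text{ and }\
\pa^*F=\bigcup_i\pa^*Y_i\ \text{ mod }\cH^1 .
\]
Each indecomposable subset of $F$ is contained in some $Y_i$.
\item[ii)] If $F$ is open and connected and $\cH^1(\pa F)<\infty$, then $F$ is
indecomposable.
\item[iii)] If $|F|<\infty$, there are countably many rectifiable Jordan curves
$J_i$, and a choice of signs, such that
\[
\chi_F=\sum_i\pm\chi_{\inte(J_i)}\ \text{ a.e.},\qquad
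P(F)=\sum_i\cH^1(J_i),\qquad \pa^*F=\bigcup_iJ_i\ \text{ mod }\cH^1 .
\]
If $F$ is indecomposable, it is contained in some $\inte(J_i)$. If $F$ is simple,
there is exactly one curve.
\end{enumerate}
\end{thm}

By ii) and iii), the complement of a simple set of finite measure is
indecomposable, and the interior of a Jordan polygon is simple. We also need two
known facts (see~\cite{ACMM} and~\cite{DMNP}), whose proofs we include.

\begin{lemma}\label{lem:ind}
If $F$ is indecomposable, then $F^1$ is connected. If moreover $0<|F|<\infty$,
then $2\diam F^1\le P(F)$.
\end{lemma}

\begin{proof}
Suppose that two disjoint open sets $O',O''$ cover $F^1$ and both meet it. The
sets $F'=F\cap O'$ and $F''=F\sm O'$ have positive measure, and density $0$ or
$1$ at every point of $F^0\cup F^1$. So their essential boundaries lie in
$\pa^*F$, and they have finite perimeter. They cannot both have density $1/2$ at
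a point of $\pa^*F$, hence $\cH^1(\pa^*F'\cap\pa^*F'')=0$. Therefore
$P(F')+P(F'')\le P(F)$. The reverse inequality always holds, so $F$ is
decomposable, a contradiction.

If $0<|F|<\infty$, then $F^1\subset\overline{\inte(J)}$ for a Jordan curve $J$
with $\cH^1(J)\le P(F)$, and $2\diam F^1\le2\diam J\le\cH^1(J)$.
\end{proof}

\subsection{The Steiner problem}

\begin{defn}\label{def:steiner}
The \emph{Steiner length} of a compact set $K\subset\R^2$ is
\[
\sigma(K)=\inf\{\cH^1(S): K\cup S\text{ is connected}\}\in[0,\infty].
\]
If $E$ is essentially bounded, fix a closed disc $D$ containing $\overline{E^1}$
in its interior, and set $St(E)=\sigma(\overline{E^1})$ and
$St_c(E)=\sigma(\overline{E^0}\cap D)$.
\end{defn}

The infimum is attained~\cite{PaSt13}, but we shall not use this. We use
Go\l\k{a}b's theorem in the following form.

\begin{thm}[{\cite[Theorem 3.3]{PaSt13}}]\label{thm:golab}
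Let $C_n\to C$ and $A_n\to A$ be sequences of nonempty compact subsets of $\R^2$
converging in the Hausdorff distance, with $C_n$ connected. Then $C$ is connected
and $\cH^1(C\sm A)\le\liminf_n\cH^1(C_n\sm A_n)$.
\end{thm}

Given sets $A_1,\dots,A_k$ and finitely many closed segments, possibly reduced to
points, consider the graph whose vertices are these sets and segments, and in
which each segment is adjacent to every other vertex that it meets. The segments
\emph{link} $A_1,\dots,A_k$ if this graph is connected.

\begin{lemma}\label{lem:link}
Let $X\subset\R^2$ be a connected set meeting each of the sets $A_1,\dots,A_k$,
and let $\de>0$. Then $A_1,\dots,A_k$ are linked by segments of total length at
most
\[
\cH^1_\de\big(X\sm(A_1\cup\dots\cup A_k)\big)+4k\de .
\]
\end{lemma}

\begin{proof}
Call $h$ the first term, which we may suppose finite. Slightly enlarging the sets
of an almost optimal cover, we cover $X\sm\bigcup_iA_i$ by countably many open
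sets $V_j$, each meeting $X$, with $\diam V_j\le2\de$ and
$\sum_j\diam V_j\le h+\de$. Together with the sets $W_i=\cN_\de(A_i)$ they form
an open cover of $X$. Since $X$ is connected, so is the intersection graph of
this cover. In this graph take a minimal finite tree containing the vertices
$W_1,\dots,W_k$. Every $V_j$ in the tree has degree at least $2$.

For each edge of the tree, mark a point common to its two sets. At a vertex $V_j$
of degree $d$, join the $d$ marked points by a chain of $d-1$ segments. At a
vertex $W_i$ of degree $d$, join each of the $d$ marked points to $A_i$ by a
segment shorter than $\de$. These segments link $A_1,\dots,A_k$. The length spent
at a vertex is at most, respectively,
\[
(d-1)\diam V_j\le\diam V_j+2\de(d-2),\qquad\qquad d\,\de\le4\de+2\de(d-2).
\]
The numbers $d-2$ add up to $-2$ over the vertices of a tree. So the total length
is at most $h+\de+4k\de-4\de$.
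\end{proof}

\begin{cor}\label{cor:link}
Let $(A_i)_{i\in I}$ be a nonempty countable family of sets of positive diameter
with $\sum_i\diam A_i<\infty$, and let $X$ be a connected set meeting each of
them. The finite sets $I_\de=\{i:\diam A_i>\de\}$ increase to $I$ as
$\de\downarrow0$, and the sets $A_i$, $i\in I_\de$, are linked by segments of
total length $\ell_\de$, where
\[
\limsup_{\de\to0}\ell_\de\le\cH^1\Big(X\sm\bigcup_{i\in I}A_i\Big).
\]
\end{cor}

\begin{proof}
Call $h$ the right-hand side. Since $\cH^1_\de(A_i)\le\diam A_i$ for
$i\notin I_\de$, Lemma~\ref{lem:link} gives
\[
\ell_\de\le h+\sum_{i\notin I_\de}\diam A_i+4\de\,\sharp I_\de
\le h+4\sum_{i\in I}\min\{\de,\diam A_i\}.
\]
The last sum tends to $0$ by dominated convergence.
\end{proof}

\section{Representation formulas}\label{sec:rep}

Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:inf},
\ref{prop:supC} and~\ref{prop:supS} below. If $|E|=0$, all its terms vanish, as
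shrinking discs show. From now on $E$ is as in the theorem, $|E|>0$, and $D$ is
as in Definition~\ref{def:steiner}. Put
\[
K_1=\overline{E^1},\qquad K_0=\overline{E^0},\qquad\Gamma=K_0\cap K_1 .
\]
By the Lebesgue density theorem, $K_0\cup K_1=\R^2$, and a point lies outside
$K_1$ (respectively $K_0$) exactly when $E$ (respectively $\R^2\sm E$) is
negligible in a neighbourhood of it. Hence $K_1\subset E^1\cup\Gamma$ and
$\pa^*E\subset\Gamma\subset\pa E$. The hypothesis on $\pa E$ thus gives
\begin{equation}\label{eq:hyp}
\cH^1(\Gamma\sm\pa^*E)=0 .
\end{equation}
We use \eqref{eq:hyp} only for the upper bounds.

\subsection{Lim\,inf inequality}

\begin{prop}\label{prop:inf}
We have
\[
\overline{P_C}(E)\ge P(E)+2St(E),\qquad
\overline{P_S}(E)\ge P(E)+2St(E)+2St_c(E).
\]
\end{prop}

The proposition rests on the following estimate, which is proved after it.

\begin{lemma}\label{lem:thin}
Let $F$ have finite perimeter, let $U$ be open, and let $\cN_\de(U')\subset U$.
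Then
\[
\cH^1_\de(F^1\cap U')\le\frac12P(F;U)+\frac8\de|F\cap U| .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
\emph{Step 1: one phase.} Let $G$ be either $E$ or $\R^2\sm E$, let
$K=\overline{G^1}$, and let $U_\rho=\{x:d(x,K)>\rho\}$. We claim that if $F_n$
are indecomposable and $|F_n\Delta G|\to0$, then
\begin{equation}\label{eq:phase}
2\sigma(K\cap D)\le\lim_{\rho\downarrow0}\,\liminf_nP(F_n;U_\rho).
\end{equation}
The limit exists by monotonicity. Call it $2a$, and suppose that it is finite.

Fix $\rho>0$ and let $A_\rho=\{x:d(x,K)\le2\rho\}$. This set is bounded or has
bounded complement, and each of its connected components contains a disc of
radius $2\rho$ centred on $K$. So it has finitely many components, say $k$, and
each meets $G$ in positive measure. For large $n$ the set $F_n^1$, which is
connected by Lemma~\ref{lem:ind}, meets all of them. Let $0<\de<\rho$. By
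Lemma~\ref{lem:link}, and by Lemma~\ref{lem:thin} with $U=U_\rho$ and
$U'=\R^2\sm A_\rho$, the components are linked by segments of total length at
most
\[
\frac12P(F_n;U_\rho)+\frac8\de|F_n\cap U_\rho|+4k\de .
\]
Here $|F_n\cap U_\rho|\to0$, because $|G\sm K|=0$. Choosing first $\de$ and then
$n$, we obtain a finite union of segments $T_\rho$ such that $A_\rho\cup T_\rho$
is connected and $\cH^1(T_\rho)\le a+\rho$.

Let $\Pi$ be the nearest-point projection onto $D$. It is $1$-Lipschitz and
$\Pi(K)=K\cap D$. So the compact sets $\Pi(A_\rho)$ converge to $K\cap D$ in the
Hausdorff distance as $\rho\to0$, and the compact connected sets
$C_\rho=\Pi(A_\rho\cup T_\rho)$ satisfy
$\cH^1(C_\rho\sm\Pi(A_\rho))\le a+\rho$. Along a sequence $\rho\to0$ they
converge to a compact set $C\supset K\cap D$, by Blaschke's selection theorem. By
Theorem~\ref{thm:golab}, $C$ is connected and $\cH^1(C\sm(K\cap D))\le a$. This
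proves \eqref{eq:phase}.

\emph{Step 2: adding the contributions.} Let $E_n$ be indecomposable with
$|E_n\Delta E|\to0$. The three open sets
\[
\cN_\rho(K_0)\cap\cN_\rho(K_1),\qquad\{d(\cdot,K_1)>\rho\},\qquad
\{d(\cdot,K_0)>\rho\}
\]
are pairwise disjoint, and the first contains $\pa^*E$. Lower semicontinuity of
the perimeter in the first set gives
\[
\liminf_nP(E_n)\ge P(E)+\sum_{j=0}^1\liminf_nP\big(E_n;\{d(\cdot,K_j)>\rho\}\big).
\]
Let $\rho\downarrow0$. By \eqref{eq:phase} with $F_n=E_n$, the term $j=1$
contributes at least $2St(E)$. If the sets $E_n$ are simple, \eqref{eq:phase}
applies also to $F_n=\R^2\sm E_n$, and the term $j=0$ contributes at least
$2St_c(E)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
For $0<t<\de/2$, let $\Lambda_t$ be the square grid formed by the lines on which
one of the two coordinates belongs to $t+\frac\de2\Z$. By Fubini's theorem,
\[
\int_0^{\de/2}\cH^1\big((\Lambda_t\cap U)\sm F^0\big)\,dt=2|U\sm F^0|=2|F\cap U| .
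\]
So for some $t$ the set $N=(\Lambda_t\cap U)\sm F^0$ satisfies
$\cH^1(N)\le4|F\cap U|/\de$.

Let $Q$ range over the open cells of this grid with $\overline Q\subset U$. Their
closures cover $U'$, since the cells have diameter less than $\de$. We have
$\pa^*(F\cap Q)\subset(\pa^*F\cap Q)\cup(N\cap\pa Q)$, and each side belongs to
two cells. Hence
\[
\sum_QP(F\cap Q)\le P(F;U)+2\cH^1(N).
\]
Let $Y$ range over the M-connected components of all the sets $F\cap Q$. The sets
$Y^1$ have diameter less than $\de$, and by Theorem~\ref{thm:acmm}\,i) they cover
$(F^1\cap U')\sm N$ up to an $\cH^1$-negligible set. By Lemma~\ref{lem:ind},
\begin{align*}
\cH^1_\de(F^1\cap U')&\le\cH^1(N)+\sum_Y\diam Y^1\\
&\le\cH^1(N)+\frac12\sum_QP(F\cap Q)\le\frac12P(F;U)+2\cH^1(N).\qedhere
\end{align*}
\end{proof}

\subsection{Lim\,sup inequality}

We apply Corollary~\ref{cor:link} twice: first to the components of $E$, then to
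its boundary curves.

\begin{prop}\label{prop:supC}
We have $\overline{P_C}(E)\le P(E)+2St(E)$.
\end{prop}

\begin{proof}
Let $S$ be a set of finite $\cH^1$-measure such that $X=K_1\cup S$ is connected;
if there is none, there is nothing to prove. Let $(Y_i)_{i\in I}$ be the
M-connected components of $E$, and put $A_i=\overline{Y_i^1}\subset K_1$. Then
$\sum_i\diam A_i\le P(E)/2$ by Lemma~\ref{lem:ind}. Since
$A_i\supset Y_i^1\cup\pa^*Y_i$ and $K_1\subset E^1\cup\Gamma$,
Theorem~\ref{thm:acmm}\,i) and \eqref{eq:hyp} show that the sets $A_i$ cover
$K_1$ up to an $\cH^1$-negligible set. By Corollary~\ref{cor:link}, the sets
$A_i$, $i\in I_\de$, are linked by segments $s_1,\dots,s_m$ of total length
$\ell_\de$, with $\limsup_{\de\to0}\ell_\de\le\cH^1(S)$. For $r>0$ put
\[
E_\de=\bigcup_{i\in I_\de}Y_i,\qquad
E_{\de,r}=E_\de\cup\cN_r(s_1)\cup\dots\cup\cN_r(s_m).
\]
If $s_j$ meets $A_i$ or $s_l$, then $\cN_r(s_j)$ overlaps $Y_i$ or $\cN_r(s_l)$,
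respectively, in positive measure. All these sets are indecomposable, so by
Theorem~\ref{thm:acmm}\,i) they lie in one M-connected component of $E_{\de,r}$.
Thus $E_{\de,r}$ is indecomposable, and
\[
P(E_{\de,r})\le P(E)+2\ell_\de+2\pi rm .
\]
Letting $r\to0$ gives $\overline{P_C}(E_\de)\le P(E)+2\ell_\de$. Now let
$\de\to0$, use $E_\de\to E$ and lower semicontinuity, and take the infimum over
$S$.
\end{proof}

\begin{prop}\label{prop:supS}
We have $\overline{P_S}(E)\le P(E)+2St(E)+2St_c(E)$.
\end{prop}

For a closed Lipschitz curve $\ga$, let $\odd(\ga)$ be the set of points off the
curve at which $\Ind_\ga$ is odd. The next lemma, proved at the end of the
section, allows us to disregard self-intersections.

\begin{lemma}\label{lem:uncross}
Every closed Lipschitz curve $\ga$ satisfies
$\overline{P_S}(\odd(\ga))\le L(\ga)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:supS}]
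We may suppose that the right-hand side is finite. Let $S_1$ and $S_0$ be
competitors of finite length for $St(E)$ and $St_c(E)$. Then $K_j\cup S_j$ is
connected for $j=0,1$; for $j=0$, note that $\pa D\subset K_0$. Replacing $S_j$
by $S_j\sm K_j$, we may assume that $S_j\subset K_{1-j}$.

\emph{Step 1: the set $X=\Gamma\cup S_0\cup S_1$ is connected.} Otherwise $X$ has
a disconnected open neighbourhood $O$, all of whose components meet $X$. For
$j=0,1$ the set $O\cup K_j$ is connected, because $X\cup K_j=S_j\cup K_j$ is. It
is open, because it equals $O\cup(\R^2\sm K_{1-j})$. These two sets cover the
plane, and their intersection is $O$. But two connected open sets covering $\R^2$
have connected intersection, by the Mayer--Vietoris sequence and $H_1(\R^2)=0$.
This is a contradiction.

\emph{Step 2: a single closed curve.} Let $(J_i)_{i\in I}$ be the Jordan curves
of $E$ given by Theorem~\ref{thm:acmm}\,iii). Their diameters are summable and
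each of them meets $\Gamma$. By \eqref{eq:hyp} they cover $\Gamma$ up to an
$\cH^1$-negligible set. By Corollary~\ref{cor:link}, the curves $J_i$,
$i\in I_\de$, are linked by segments of total length $\ell_\de$, with
$\limsup_{\de\to0}\ell_\de\le\cH^1(S_0)+\cH^1(S_1)$.

Regard each segment as a closed curve, run forth and back; its index is zero. Two
closed curves with a common point can be spliced there into one, and lengths and
indices add. Since the linking graph is connected, repeated splicing turns the
segments and the curves $J_i$, $i\in I_\de$, into one closed Lipschitz curve
$\ga_\de$ with
\[
L(\ga_\de)\le P(E)+2\ell_\de,\qquad
\Ind_{\ga_\de}=\sum_{i\in I_\de}\pm\chi_{\inte(J_i)}\ \text{ a.e.}
\]
Comparing parities with the formula for $\chi_E$, and using the isoperimetric
inequality, we get
\[
|\odd(\ga_\de)\Delta E|\le\sum_{i\notin I_\de}|\inte(J_i)|
\le\frac1{4\pi}\sum_{i\notin I_\de}\cH^1(J_i)^2\xrightarrow[\de\to0]{}0 .
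\]
Lemma~\ref{lem:uncross} and lower semicontinuity now give
$\overline{P_S}(E)\le P(E)+2\cH^1(S_1)+2\cH^1(S_0)$. It remains to take the
infimum over $S_0$ and $S_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uncross}]
If $\ga_n\to\ga$ uniformly, then $\Ind_{\ga_n}\to\Ind_\ga$ off the image of
$\ga$, which is negligible, and so $\odd(\ga_n)\to\odd(\ga)$ in $L^1$. By lower
semicontinuity, the inequality therefore passes from $\ga_n$ to $\ga$ whenever
$\limsup_nL(\ga_n)\le L(\ga)$.

Inscribing polygons in $\ga$ and perturbing their vertices, we may thus assume
that $\ga$ is a closed polygon whose only multiple points are finitely many
double points, at each of which two edges cross transversally. We argue by
induction on the number of crossings. If there is none, $\odd(\ga)$ is the
interior of a Jordan polygon, hence a simple set of perimeter $L(\ga)$.

Otherwise, a crossing $x$ splits $\ga$ into two loops $\alpha$ and $\beta$, which
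leave $x$ in independent directions $u$ and $v$. Let $\ga'$ be $\alpha$ followed
by $\beta$ reversed. It has the same length as $\ga$, and $\odd(\ga')=\odd(\ga)$
because $\Ind_\alpha-\Ind_\beta\equiv\Ind_\alpha+\Ind_\beta$ mod $2$. The curve
$\ga'$ has two corners at $x$, one between the rays $u,v$ and one between the
rays $-u,-v$. Cut them off by the disjoint segments $[x+\ep u,x+\ep v]$ and
$[x-\ep u,x-\ep v]$. For small $\ep$ this gives a shorter polygon of the same
kind with one crossing fewer, to which the induction hypothesis applies. These
polygons converge uniformly to $\ga'$ as $\ep\to0$, so the inequality holds for
$\ga'$, and hence for $\ga$.
\end{proof}

\end{document}
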